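\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand*{\div}{\operatorname{div}}
\newcommand*{\curl}{\operatorname{curl}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\A}{\mathcal{A}}
\newcommand*{\B}{\mathsf{B}}
\newcommand*{\T}{\mathcal{T}}
\newcommand*{\bN}{\mathbf{N}}
\newcommand*{\bY}{\mathbf{Y}}

\begin{document}

\title[Axisymmetric Slightly Compressible Flows]{Axisymmetric Slightly Compressible Flows: Polynomial Lifespan and a Vorticity Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional isentropic Euler equations at large speed of sound $c$, for smooth, compactly supported, ill-prepared data of any size. For axisymmetric data without swirl, we prove that the solution stays smooth for a time of order $c^{3/8}$. The previous bound, due to Hmidi, was $\log\log\log c$. Equivalently, such perturbations of size $\varepsilon$ of a gas at rest live for a time of order at least $\varepsilon^{-11/8}$.

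The main step needs no symmetry. It shows that a breakdown at time $T\ll c$ forces the vorticity to reach the size $(c/T)^{5/8}$.

We adapt a scheme devised by Ars\'enio, Hassainia and Houamed for viscous plasmas at large speed of light. The dissipation available in their setting is replaced by a non-resonance property of sound and vorticity, and by an almost conserved acoustic energy.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The subject of this article is the isentropic Euler system
\begin{equation}\label{E}
\begin{cases}
\begin{aligned}
\text{\tiny(Conservation of mass)}&&&\partial_t\rho+\div(\rho u)=0,\\
\text{\tiny(Conservation of momentum)}&&&\rho(\partial_tu+u\cdot\nabla u)+c^2\nabla p(\rho)=0,
\end{aligned}
\end{cases}
\end{equation}
set on $\R^+\times\R^3$, with initial data
$$(\rho,u)|_{t=0}=(1+c^{-1}h_0,\,u_0),\qquad (h_0,u_0)\in C_c^\infty(\R^3).$$
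The pressure law $p\in C^\infty(0,\infty)$ satisfies $p'>0$ and $p'(1)=1$. Thus $c$ is the speed of sound and $1/c$ is the Mach number. The data are ill prepared: neither $\div u_0$ nor $\nabla h_0$ is assumed to be small. We write $T_c$ for the lifespan of the smooth solution and set
$$h=c(\rho-1),\qquad U=(h,u),\qquad \omega=\curl u,\qquad D=\partial_t+u\cdot\nabla .$$
Then \eqref{E} reads
\begin{equation}\label{sym}
DU+c\,\B\A U=0,\qquad \A U=(\div u,\nabla h),\qquad \B=\operatorname{diag}(\rho,b,b,b),\quad b=\frac{p'(\rho)}{\rho}.
\end{equation}
Conservation of the physical energy gives
\begin{equation}\label{energy}
\|U(t)\|_{L^2}\lesssim\|U(0)\|_{L^2}\qquad\text{as long as }\tfrac12\le\rho\le2 .
\end{equation}

When $c\to\infty$, the system formally reduces to the incompressible Euler equations. Klainerman and Majda \cite{KM} showed that $T_c$ is bounded below uniformly in $c$, and Ukai \cite{Uk} used the dispersion of sound to justify the limit for ill-prepared data. Sideris proved that $T_c$ can be finite \cite{Si85} and related it to the lifespan of the incompressible flow \cite{Si91}. For irrotational data, $T_c$ is exponentially large; see \cite{Si91}, and \cite{KWYY} for the shocks which eventually form.

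Much less is known in the presence of vorticity. The vector field method gives lifespans of the order of the reciprocal of the vorticity. We refer to Sideris \cite{Si97} and Hou and Yin \cite{HY} for planar gases, and to Ionescu and Lie \cite{IL} for plasmas. Such bounds cover only a bounded number of eddy turnovers.

For vorticity of order one, it is possible to show that $T_c\to\infty$ when the limit system is globally regular. In the plane, Dutrifoy and Hmidi \cite{DH} obtained $T_c\gtrsim\log\log c$. In three dimensions, Hmidi \cite{Hm} proved that
\begin{equation}\label{logs}
T_c\gtrsim\log\log\log c
\end{equation}
for axisymmetric data without swirl in $H^s$, $s>\frac52$. To our knowledge, \eqref{logs} has not been improved, even for data in $C_c^\infty$.

The logarithms come from the Sobolev norms of the solution, which can only be bounded by a double exponential of $\int\|\omega\|_{L^\infty}dt$. This leaves open whether the small scales created by a three-dimensional vortical flow can produce a singularity in logarithmic time, or whether $T_c$ is at least a power of $c$. We prove the latter for axisymmetric flows without swirl.

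\subsection{Flows with an axis of symmetry}

In cylindrical coordinates $(r,\theta,x_3)$, the pair $(h,u)$ is axisymmetric without swirl if
$$h=h(r,x_3),\qquad u=u_r(r,x_3)e_r+u_3(r,x_3)e_3 .$$
This form is preserved by \eqref{E}. It implies that $\omega=\omega_\theta e_\theta$ and
\begin{equation}\label{transport}
D\Big(\frac{\omega_\theta}{r\rho}\Big)=0 .
\end{equation}
For incompressible fluids, \eqref{transport} is the source of global regularity \cite{UY}. It does not bound the vorticity, which grows when vortex rings expand. The upper bound $\|\omega(t)\|_{L^\infty}\lesssim t^{4/3}$, predicted by Childress \cite{Ch} and expected to be sharp, was proved by Lim and Jeong \cite{LJ}.

\subsection{Goals and main results}

In the next three statements, the positive constants $\delta$, $c_0$ and $C$ depend only on $p$, on $\|(h_0,u_0)\|_{H^8}$ and on the radius of a centered ball containing the support of $(h_0,u_0)$.

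\begin{thm}[Polynomial lifespan]\label{thm:1}
Let $(h_0,u_0)\in C_c^\infty(\R^3)$ be axisymmetric without swirl. Then
$$T_c>\delta c^{3/8}\qquad\text{for all }c\ge c_0 .$$
For $0\le t\le\delta c^{3/8}$, the solution satisfies
$$\|u(t)\|_{L^\infty}\le C(1+t)^{1/3},\qquad \|\omega(t)\|_{L^\infty}\le C(1+t)^{4/3},\qquad \|(h,\nabla h,\div u)(t)\|_{L^\infty}\le C .$$
If, in addition, $t\ge C$, then $\|(\nabla h,\div u)(t)\|_{L^\infty}\le Cc^{-1}t^{5/3}$.
\end{thm}

The proof of Theorem \ref{thm:1} is completed in Section \ref{sec:close}.

\begin{cor}[Small data]
Let $(h_0,u_0)$ be as in Theorem \ref{thm:1} and $0<\varepsilon\le1/c_0$. The solution of \eqref{E} with $c=1$ and data $(1+\varepsilon h_0,\varepsilon u_0)$ is smooth on $[0,\delta\varepsilon^{-11/8}]$.
\end{cor}

\begin{proof}
It equals $(\rho,\varepsilon u)(\varepsilon t,x)$, where $(\rho,u)$ is the solution of Theorem \ref{thm:1} with $c=1/\varepsilon$.
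\end{proof}

Our second theorem holds without symmetry. It is a criterion in the spirit of Beale, Kato and Majda \cite{BKM}, which involves neither $\div u$ nor $\nabla\rho$.

\begin{thm}[Vorticity criterion]\label{thm:2}
Let $(h_0,u_0)\in C_c^\infty(\R^3)$ be arbitrary. Then, for all $c\ge c_0$,
$$T_c\Big(1+\sup_{0\le t<T_c}\|\omega(t)\|_{L^\infty}\Big)^{8/5}\ge\delta c .$$
\end{thm}

This is also proved in Section \ref{sec:close}. In particular, a flow which breaks down in a time of order one must first amplify its vorticity to the size $c^{5/8}$.

\begin{rem}
We do not claim that the exponents $3/8$ and $5/8$ are optimal. Our data are also smoother and more localized than those of \cite{Hm}, so \eqref{logs} is not superseded for general $H^s$ data.
\end{rem}

\subsection{Difficulties and ingredients of the proof}

The plan of the proof comes from the work of Ars\'enio, Hassainia and Houamed \cite{AHH} on the axisymmetric Navier--Stokes--Maxwell system at large speed of light; see also its planar precursor \cite{AH}. Their existence proof never compares the solution with a solution of the limit system. The velocity is kept at the modest regularity provided by the equation for $\omega_\theta/r$, and more regularity is propagated for the fast field alone. The displacement current, which separates the system from its limit, is shown to be small by differentiating the wave equation in time. The a priori bounds of the limit system then hold up to errors carrying negative powers of $c$, and a bootstrap closes.

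In our problem, the part of the displacement current is played by $\A U=-c^{-1}\B^{-1}DU$. While this quantity is bounded, \eqref{energy} and \eqref{transport} give the same bounds on $u$ and $\omega$ as for an incompressible fluid. We must therefore control $\A U$ using only those bounds. Unlike in \cite{AHH}, the waves are undamped and quasilinear, and they travel through a velocity field which is merely log-Lipschitz. We use three further ingredients.
\begin{enumerate}
\item We measure the smoothness of sound by material derivatives, which the rough vortical part of the flow tolerates (compare Gamblin \cite{Ga}). Since the flow is subsonic, integration by parts along trajectories converts this into smallness near the acoustic cone (Lemma \ref{lem:nr}). A related mechanism was found by Bouchut, Golse and Pallard \cite{BGP} for kinetic equations.
\item We localize energy estimates in the \emph{time} frequency $\lambda$. Commutators then involve $c^{-1}\partial_tu$ in place of $\nabla u$, and the acoustic energy grows at the rate $c^{-1}\|u\|_{L^\infty}\|\omega\|_{L^\infty}\log\lambda$ (Lemma \ref{lem:en}). The logarithm is absorbed by a slowly decreasing regularity index, as in \cite{BC,CL}.
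\item The initial sound pulse is too large for these estimates. We follow it outside a cone with the vector field method \cite{KS,Si97} and cut it off (Lemma \ref{lem:cut}).
\end{enumerate}
The exponent in Theorem \ref{thm:1} results from the requirement $T\cdot T^{1/3}\cdot T^{4/3}\ll c$.

\subsection{Notation}

We write $\|\cdot\|_q$ for the norm of $L^q(\R^3)$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^3)$. A field with values in $\R\times\R^3$ is written $W=(W_0,W')$. The operator $\A W=(\div W',\nabla W_0)$ is skew-adjoint. We denote Leray's projector by $\mathbb P$ and set $\mathbb Q=1-\mathbb P$ and $\Pi W=(W_0,\mathbb QW')$, so that $\A\Pi=\Pi\A=\A$. Constants in $\lesssim$ and $O(\cdot)$ never depend on $c$, which is always taken large.

\section{Velocity bounds, commutators and continuation}

The first lemma contains the incompressible mechanism behind the rate $t^{4/3}$ of \cite{Ch,LJ}, in a form which allows for compression.

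\begin{lem}\label{lem:vel}
Let $u\in C_c^\infty(\R^3)$ and $R\ge1$ satisfy $\|u\|\le1$, $\|\div u\|_\infty\le1$ and $\|\omega\|_\infty\le R$. Then $\|u\|_\infty\lesssim R^{3/5}$. If $u$ is also axisymmetric and $|\omega|\le r$, then $|u|\lesssim\min\{1+r,R\}^{1/4}$.
\end{lem}

\begin{proof}
Multiply $u$ by a cutoff adapted to the ball $B=B(x,d)$ and recover the product from its divergence and curl. This gives
$$|u(x)|\lesssim d\,\|(\div u,\omega)\|_{L^\infty(B)}+d^{-3/2}\|u\|_{L^2(B)} .$$
The first claim follows with $d=R^{-2/5}$. For the second, take $m=\min\{1+r,R\}$ and $d=m^{-3/4}$. Then $|\omega|\le m$ on $B$. Moreover $\|u\|_{L^2(B)}^2\lesssim d/m$. This is trivial if $r\le1$, and otherwise $B$ has $\gtrsim r/d$ disjoint rotated copies. Both terms are therefore $O(m^{1/4})$.
\end{proof}

Next, we recall the commutator estimate of Friedrichs and DiPerna--Lions.

\begin{lem}\label{lem:com}
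Let $J$ be the convolution with $\mu^3\phi(\mu x)$, where $\phi$ is a Schwartz function, and let $\frac1{q_1}+\frac1{q_2}=\frac12$. Uniformly in $\mu>0$,
$$\|[a\partial_i,J]F\|+\|\partial_i[a,J]F\|\lesssim\|\nabla a\|_{q_1}\|F\|_{q_2}.$$
\end{lem}

\begin{proof}
Up to the terms $J(F\partial_ia)$ and $(\partial_ia)JF$, respectively, both expressions are equal to
$$\int\mu^4(\partial_i\phi)(\mu y)\big(a(x)-a(x-y)\big)F(x-y)\,dy.$$
We conclude by $\|a-a(\cdot-y)\|_{q_1}\le|y|\|\nabla a\|_{q_1}$.
\end{proof}

We use the classical local theory \cite[Chapter 2]{Ma}. The solution is smooth, its support expands at speed at most $c$, and it continues as long as $\rho$ stays in a compact subset of $(0,\infty)$ and $U$ stays bounded in $W^{1,\infty}$.

\begin{lem}\label{lem:bkm}
If $\frac12\le\rho\le2$, and $\omega$ and $\A U$ are bounded on $[0,T_c)\times\R^3$, then $T_c=\infty$.
\end{lem}

\begin{proof}
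Here constants may depend on $c$ and on the assumed bounds. The energy estimate for \eqref{sym}, with symmetrizer $\B^{-1}$, gives $\|U(t)\|_{H^3}\le C\exp(C\int_0^t\|\nabla U\|_\infty)$. The logarithmic inequality of \cite{BKM}, applied to $\div u$ and $\omega$, and \eqref{energy} give $\|\nabla U\|_\infty\le C\log(2+\|U\|_{H^3})$. By Gr\"onwall's lemma, $\|U\|_{H^3}$ stays bounded on bounded time intervals.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

This section and the next one prove the following proposition, in which the velocity and the vorticity are normalized to be of size one. The large $L^2$ norms in \eqref{Ha} are produced by this normalization, and the force by the removal of the initial pulse.

\begin{prop}\label{prop:core}
For every $K\ge1$ there are $\delta,c_0,C>0$ with the following property. Let $c\ge c_0$ and $1\le T\le\delta c$. Let $U$ and $f$ be smooth and compactly supported on $[0,T]\times\R^3$, with $\rho>0$ and
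\begin{equation}\label{forced}
DU+c\,\B\A U=f,\qquad\curl f'=0 .
\end{equation}
Assume that
\begin{align}
&\|u\|_\infty+\|\omega\|_\infty\le K,\quad\|U\|\le Kc^{1/2},\quad\|\omega\|\le Kc^{9/14}&&\text{on }[0,T],\label{Ha}\\
&\|\partial_t^j(c\nabla)^kf\|\le Kc^{1/2}\quad(j+k\le4)&&\text{on }[0,T],\label{Hb}\\
&\|\partial_{t,x}^\gamma U\|_\infty\le K,\quad\|\partial_{t,x}^\gamma U\|\le Kc^{1/2}\quad(|\gamma|\le3)&&\text{on }[0,1].\label{Hc}
\end{align}
Then $\|\A U\|_\infty\le C/c$ on $[0,T]$.
\end{prop}

By \eqref{Hb} and Sobolev's inequality, $\|\partial_t^j(c\nabla)^kf\|_\infty\lesssim c^{-1}$ for $j+k\le2$. We set
$$N=-c\A U,\qquad V=DU=\B N+f,\qquad Y=DN,\qquad X=c^{3/2},\qquad L=c^{9/14}.$$
Fix a smooth function $\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\lambda=1,2,4,\dots$, let $S_\lambda$ be the Fourier multiplier $\psi(c|\xi|/\lambda)$. Put $\Delta_1=S_1$ and $\Delta_\lambda=S_\lambda-S_{\lambda/2}$. Thus $\Delta_\lambda$ selects the wave numbers of sound with time frequency about $\lambda$.

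Let $\Lambda\ge1$ be a large constant, $\delta=1/(20\Lambda)$, and
$$\alpha=\alpha(t)=\frac35-\frac{\Lambda t}{c}\in\Big[\frac{11}{20},\frac35\Big].$$
Until the end of Section \ref{sec:sound}, implicit constants depend on $K$ and $p$ but not on $\Lambda$, and $c$ is large in terms of $K$, $p$ and $\Lambda$. The bootstrap assumptions are
\begin{equation}\label{boot}
\|\Delta_\lambda Y\|\le X\lambda^{-\alpha}\ \text{ for all }\lambda,\qquad\|N\|\le X,\qquad\|N\|_\infty\le c^{1/2}.
\end{equation}

On $[0,1]$, the formula $N=\B^{-1}(DU-f)$ and \eqref{Hc} give $\|N\|_\infty\lesssim1$ and $\|N\|+\|Y\|_{H^1}\lesssim c^{1/2}$. Hence $\|\Delta_\lambda Y\|\lesssim c^{11/10}\lambda^{-3/5}$, and \eqref{boot} holds there with an additional factor $\frac12$. By continuity, it is enough to assume \eqref{boot} on $[0,T]$ and to recover it on $[1,T]$ with a factor $\frac12$. The conclusion of the proposition is then contained in \eqref{ell1} below.

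\subsection{Controlling the velocity and the acceleration}

\begin{lem}\label{lem:ell}
On $[0,T]$, we have $|h|\le1$ and
\begin{gather}
\|N\|_\infty+\|V\|_\infty\lesssim1,\qquad\|N\|\lesssim c^{15/14},\qquad\|Y\|\lesssim X,\qquad\|Y\|_3\lesssim c,\label{ell1}\\
\|\nabla U\|_q\lesssim qL^{2/q}\quad(2\le q<\infty),\qquad\|\nabla V\|_q+\|\nabla N\|_q\lesssim L^{2/q}\quad(q=2,3).\label{ell2}
\end{gather}
Moreover, for $z,\bar z\in[0,T]\times\R^3$,
\begin{equation}\label{LL}
|U(z)-U(\bar z)|\lesssim|z-\bar z|\log\big(2+|z-\bar z|^{-1}\big).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{boot}, $\|\A U\|\le c^{1/2}\le L$ and $\|\A U\|_\infty\le c^{-1/2}$. Hence $\|h\|_\infty\lesssim\|h\|^{2/5}\|\nabla h\|_\infty^{3/5}\lesssim c^{-1/10}$. The Calder\'on--Zygmund inequality gives the first bound in \eqref{ell2}. Applied after a cutoff, it also gives
\begin{equation}\label{uloc}
\sup_x\|\nabla U\|_{L^q(B(x,1))}\lesssim q\qquad(2\le q<\infty).
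\end{equation}
The bounds on $Y$ follow from Bernstein's inequality, because $\alpha\ge\frac{11}{20}>\frac12$.

We have $[\A,D]W=(\partial_iu_j\partial_jW_i,\nabla u_j\,\partial_jW_0)$. With $Q=[\A,D]U$, the definition of $Y$ reads
\begin{equation}\label{AV}
\A V=Q-c^{-1}Y .
\end{equation}
Since $V'=-cb\nabla h+f'$ is curl free, $V=\Delta^{-1}\A(\A V)$. For $q=2,3$, it follows that
$$\|\nabla V\|_q\lesssim\|\nabla U\|_{2q}^2+c^{-1}\|Y\|_q\lesssim L^{2/q}.$$
The same bound holds for $\nabla N$, because $|\nabla N|\lesssim|\nabla V|+|\nabla f|+c^{-3/2}|N|$. Consequently, $\|N\|^2=c\langle U,\A N\rangle\lesssim c^{3/2}L=c^{15/7}$.

We turn to $\|V\|_\infty$. First, $\|\Delta_1V\|_\infty\lesssim c^{-3/2}\|V\|\lesssim1$. For $\lambda\ge2$ and $\mu=\lambda/c$, \eqref{AV} and \eqref{boot} give
$$\|\Delta_\lambda V\|_\infty\lesssim\mu^{-1}\|\Delta_\lambda Q\|_\infty+\lambda^{1/2-\alpha}.$$
If $\mu\ge1$, then $\|\Delta_\lambda Q\|_\infty\lesssim\mu^{1/2}$ by \eqref{uloc} with $q=12$. If $\mu<1$, we use the identities
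$$Q_0=\partial_i\partial_j(u_iu_j)-2\div(u\div u)+(\div u)^2,\qquad Q'=\nabla(u\cdot\nabla h)-\partial_j(u_j\nabla h)+(\div u)\nabla h,$$
which give $\mu^{-1}\|\Delta_\lambda Q\|_\infty\lesssim\mu+c^{-1/2}+\lambda^{-1}$. Summing over $\lambda$ yields $\|V\|_\infty\lesssim1$, and hence $\|N\|_\infty\lesssim1$.

At equal times, \eqref{LL} follows from \eqref{uloc} and Morrey's inequality by optimizing in $q$. Different times are compared along a trajectory, since $u$ and $DU$ are bounded.
\end{proof}

This improves the last two bounds of \eqref{boot}. It also shows that
$$|\div u|+|\B-I|+|D\B|\lesssim c^{-1},\qquad|\nabla\B|\lesssim c^{-2}.$$

\subsection{Controlling low acoustic frequencies}

Write $Y=-c\A\partial_tU+u\cdot\nabla N$ and $\partial_tU=V-u\cdot\nabla U$. We obtain
\begin{equation}\label{Yid}
Y=c^2\A^2U-c\A\mathcal R_1+\mathcal R_2,
\end{equation}
where
$$\mathcal R_1=(\B-I)N+f-\partial_j(u_jU)+U\div u,\qquad\mathcal R_2=\partial_j(u_jN)-N\div u .$$
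For $\lambda<c^{3/8}$, we have $\|\Delta_\lambda\mathcal R_1\|\lesssim c^{1/2}$ and $\|\Delta_\lambda\mathcal R_2\|\lesssim\lambda c^{1/2}$. Therefore
\begin{equation}\label{low}
\|\Delta_\lambda Y\|\lesssim\lambda^2c^{1/2}\le c^{-1/40}X\lambda^{-\alpha}\qquad(\lambda<c^{3/8}).
\end{equation}

\subsection{Controlling high acoustic frequencies over short times}

From now on $\lambda\ge c^{3/8}$, so that
$$cL=c^{1/7}X\le X\lambda^{8/21},\qquad\text{where }\tfrac8{21}<\tfrac25\le1-\alpha .$$

\begin{lem}\label{lem:short}
For $\lambda\ge c^{3/8}$ and $t,t'\in[0,T]$,
\begin{align}
\|DS_\lambda Y\|&\lesssim X\lambda^{1-\alpha},\label{s1}\\
\|(\partial_t+c\A)\Delta_\lambda Y\|+\lambda\|(1-\Pi)\Delta_\lambda Y\|&\lesssim X\lambda^{8/21}+c^{-1}X\lambda^{1-\alpha},\label{s2}\\
\|\Delta_\lambda Y(t)\|&\lesssim\|\Delta_\lambda Y(t')\|+|t-t'|X\lambda^{8/21}.\label{s3}
\end{align}
\end{lem}

\begin{proof}
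Apply $D$ to \eqref{AV} and use $DV=\B Y+(D\B)N+Df$. This gives
$$DY+c\A(\B Y)=c\Big([\A,D]V+DQ-\A\big((D\B)N+Df\big)\Big).$$
The first two terms in the bracket are bounded pointwise by $C(|\nabla U||\nabla V|+|\nabla U|^3)$. By \eqref{ell2} and H\"older's inequality with exponents $6$ and $3$, their $L^2$ norm is $O(L)$. The last term is $O(1)$ in $L^2$ by Lemma \ref{lem:ell} and \eqref{Hb}.

Let $J$ be $S_\lambda$ or $\Delta_\lambda$. By Lemma \ref{lem:com}, commuting $J$ with the equation costs $\|\nabla u\|_6\|Y\|_3+c\|\nabla\B\|_\infty\|Y\|\lesssim cL$. Hence
$$\|DJY+c\A(\B JY)\|\lesssim cL\le X\lambda^{8/21}.$$
Since $c\|\nabla JY\|\lesssim X\lambda^{1-\alpha}$, this implies \eqref{s1} and the bound on the first term of \eqref{s2}. Pairing with $\B\Delta_\lambda Y$ gives $|\frac d{dt}\langle\Delta_\lambda Y,\B\Delta_\lambda Y\rangle|\lesssim cL\|\Delta_\lambda Y\|$, whence \eqref{s3}.

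Finally, $N'$ is a gradient, so $\curl Y'=\nabla u_j\times\partial_jN'$. This is $O(L)$ in $L^2$, and thus $\|(1-\Pi)\Delta_\lambda Y\|\lesssim cL/\lambda$.
\end{proof}

\section{Long-time analysis of sound waves}\label{sec:sound}

We keep the assumptions of Section \ref{sec:apriori}, fix $\lambda\ge c^{3/8}$ and set
$$\beta=\beta(t)=X\lambda^{-2-\alpha(t)},\qquad\ell=\log\lambda,\qquad\sigma=\lambda^{-199/200},\qquad\sigma'=\lambda^{-99/100}.$$
The function $\beta$ changes by a bounded factor on intervals of length $\sigma'$. Quantities of size $O(\lambda^{-n})$ for every $n$ are called negligible. They remain so when multiplied by powers of $c$. In equations between functions of $x$, the symbol $O(\cdot)$ refers to the $L^2$ norm.

Let $\varphi\in C_c^\infty(\{\frac14<|\tau|<4\})$ equal $1$ for $\frac12\le|\tau|\le2$. Let $\kappa$ be a Schwartz function with $i\tau\hat\kappa(\tau)=1$ on the support of $\varphi$. Fix $\eta>0$ such that
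\begin{equation}\label{eta}
8K\eta\le1,\qquad4K\eta\|\kappa\|_{L^1(\R)}\le1 .
\end{equation}
Define $k(z)$, $z=(t,x)$, by $\hat k(\tau,\xi)=\varphi(\tau)\psi(2|\xi|/\eta)$. Let $\chi\in C_c^\infty(-1,1)$ equal $1$ near $0$, with $0\le\chi\le1$. We denote by $P$ the space-time convolution with
$$\lambda^4k(\lambda z)\chi(t/\sigma).$$
It is defined at times in $[\sigma,T-\sigma]$, commutes with derivatives and spatial multipliers, and restricts wave numbers to $|\xi|\le\eta\lambda$. Three integrations by parts in $t$, together with \eqref{Hb} and \eqref{Hc}, give
\begin{equation}\label{Pf}
\|Pf\|+\|PU(\tfrac12)\|\lesssim c^{1/2}\lambda^{-3}\le c^{-1}\beta .
\end{equation}

\subsection{Non-resonance of sound and vorticity}

The next lemma says that, seen through $P$, the solution behaves like a function with $2+\alpha$ derivatives.

\begin{lem}\label{lem:nr}
Let $G$ be smooth on $\mathcal K=\{|W_0|\le1,\ |W'|\le K\}$, with bounds uniform in $c$, and let $G(0)=0$. On $[\sigma,T-\sigma]$,
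\begin{gather}
\|PG(U)\|\lesssim\beta,\qquad\|\partial_tPU\|+\|P(G(U)N)\|+\|P(N\otimes N)\|\lesssim\lambda\beta,\label{nr1}\\
\|PG(U)-G'(U)PU\|\lesssim\ell\lambda^{-1}\beta,\qquad\|P(G(U)N)-G(U)PN\|\lesssim\ell\beta ,\label{nr2}
\end{gather}
where $G'$ is the differential of $G$.
\end{lem}

\begin{proof}
\emph{A class of operators.} For $j=0,1,2$, let $\mathcal S_j$ be the class of amplitudes $a(z,W,\bar W)$ on $\R^4\times\mathcal K^2$ with two properties. First, the Fourier transform of $a$ in $z$ is smooth in all variables, uniformly in $c$, and is supported in $\{\frac14\le|\tau|\le4,\ |\xi|\le\eta\}$. Second, $a$ vanishes to order $j$ on $W=\bar W$. We write $\T_j$ for any finite sum of operators of the form
$$g\longmapsto\int\lambda^4a\big(\lambda(\bar z-z),U(z),U(\bar z)\big)\,\chi\Big(\frac{\bar t-t}\sigma\Big)\,g(z)\,dz,\qquad a\in\mathcal S_j,$$
acting on the components of $g$. We also put $\T_{-1}=\T_0$. By \eqref{LL},
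$$|U(z)-U(\bar z)|\lesssim\ell\lambda^{-1}(1+\lambda|z-\bar z|).$$
Young's inequality therefore gives
\begin{equation}\label{K1}
\|\T_jg(\bar t)\|\lesssim(\ell/\lambda)^j\sup_{|t-\bar t|\le\sigma}\|g(t)\| .
\end{equation}

\emph{Integration by parts along trajectories.} By \eqref{eta}, $|\tau+W'\cdot\xi|\ge\frac18$ on the support of $\hat a$. Hence $a=(\partial_t+W'\cdot\nabla)\tilde a$ with $\tilde a\in\mathcal S_j$. In the variable $z$,
$$D\big[\tilde a(\lambda(\bar z-z),U(z),U(\bar z))\big]=-\lambda a+\partial_W\tilde a\cdot V .$$
We also have $\int DF\,dz=-\int F\div u\,dz$. Both $V$ and $\div u$ are linear in $\bN=(N,f)$, with coefficients which are smooth functions of $U$. Therefore
\begin{equation}\label{K2}
\lambda\T_jg=\T_j(Dg)+\T_{j-1}(g\bN),
\end{equation}
up to the term where $D$ falls on $\chi$. The kernel of that term is supported in $\lambda|t-\bar t|\gtrsim\lambda^{1/200}$, so it is negligible in $L^2$ in all the uses below. This includes the case $g=1$ if $a(z,0,0)=0$, because the kernel then carries a factor $|U(z)|+|U(\bar z)|$.

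\emph{Bounds on the operators.} Split $\bY=D\bN=(Y,Df)$ into $\bY_<=(S_\lambda Y,Df)$ and $\bY_>=\bY-\bY_<$. By \eqref{Hb}, \eqref{boot}, \eqref{ell1} and \eqref{s1},
\begin{gather*}
\|\bN\|_\infty\lesssim1,\qquad\|\bN\|+\|\bY_<\|\lesssim X,\qquad\|\bY_>\|\lesssim X\lambda^{-\alpha},\\
\|D\bY_<\|+\|\bY_<\bY\|\lesssim X\lambda^{1-\alpha}.
\end{gather*}
For the product, we used $\|\bY_<\|_6\lesssim c^{-1}X\lambda^{1-\alpha}$ and $\|\bY\|_3\lesssim c$. Applying \eqref{K2} to $\bY_<\bN^n$ and \eqref{K1} to $\bY_>\bN^n$, we get
$$\|\T_0(\bY_<\bN^n)\|+\|\T_0(\bY\bN^n)\|\lesssim X\lambda^{-\alpha}=\lambda^2\beta\qquad(n\ge0).$$
Using $\lambda\T_0\bN^n=\T_0(\bY\bN^{n-1})+\T_0\bN^{n+1}$ twice, we deduce that
\begin{equation}\label{T0}
\|\T_0\bN^n\|\lesssim\lambda\beta+X\lambda^{-2}\lesssim\lambda\beta\qquad(n\ge1).
\end{equation}
Next, $\lambda\T_1\bY_<=\T_1(D\bY_<)+\T_0(\bY_<\bN)$. With \eqref{K1}, this gives $\|\T_1\bY\|\lesssim\ell\lambda\beta$. Since $\lambda\T_1\bN=\T_1\bY+\T_0\bN^2$, we obtain
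\begin{equation}\label{T1}
\|\T_1\bN\|\lesssim\ell\beta .
\end{equation}
Finally, for amplitudes with $a(z,0,0)=0$, we have $\lambda\T_01=\T_0\bN$ and $\lambda\T_21=\T_1\bN$. Thus
\begin{equation}\label{T2}
\|\T_01\|\lesssim\beta,\qquad\|\T_21\|\lesssim\ell\lambda^{-1}\beta .
\end{equation}

\emph{Conclusion.} Up to negligible terms, $PG(U)$ and $\lambda^{-1}\partial_tPU$ have the form $\T_01$. So \eqref{nr1} follows from \eqref{T0} and \eqref{T2}. The second bound in \eqref{nr2} is \eqref{T1} for the amplitude $k(z)(G(W)-G(\bar W))$. The first one is \eqref{T2} for the amplitude
$$k(z)\big(G(W)-G(\bar W)-G'(\bar W)(W-\bar W)\big),$$
because the constant $P1$ is negligible and $|G(U)-G'(U)U|\lesssim|U|$.
\end{proof}

\subsection{Almost conservation of the acoustic energy}

The functional $E$ below is the classical energy of sound in a moving medium; see Myers \cite{My}.

\begin{lem}\label{lem:en}
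On $[\frac12,T-\sigma']$, we have $\|\Pi PU\|\lesssim(\Lambda^{-1/2}+c^{-1})\beta$.
\end{lem}

\begin{proof}
Set $q=Ph$, $g=\mathbb QPu$ and $v=\mathbb PPu$. By \eqref{nr1}, these are $O(\beta)$ and their time derivatives are $O(\lambda\beta)$. The letter $\mathsf r$ stands for any scalar, vector or matrix field of size $O(\ell\lambda^{-1}\beta)$.

\emph{Linearization.} The system \eqref{forced} can be written as
$$\partial_th+\div(cu+hu)=f_0,\qquad\partial_tu+\div(u\otimes u)-u\div u+\nabla\big(ch+G(h)\big)=f',$$
where $G(0)=0$ and $G'(h)=c(b-1)$ is smooth uniformly in $c$. By \eqref{nr2},
\begin{align*}
P(hu)&=hPu+qu+\mathsf r,&P(ch+G(h))&=cbq+\mathsf r,\\
P(u\otimes u)&=u\otimes Pu+Pu\otimes u+\mathsf r,&P(u\div u)&=u\div g+O(c^{-1}\ell\beta).
\end{align*}
Since $g$ is curl free,
$$\div(u\otimes g+g\otimes u)-u\div g=\nabla(u\cdot g)+\omega\times g+g\div u .$$
With \eqref{Pf}, we arrive at
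\begin{gather}
\partial_tq+\div\mathsf m=O(c^{-1}\beta),\qquad\mathsf m=cg+P(hu),\label{L1}\\
\partial_t(g+v)+\nabla(cbq+u\cdot g)+\omega\times g+\div(u\otimes v+v\otimes u+\mathsf r)=O(c^{-1}\ell\beta).\label{L2}
\end{gather}

\emph{The solenoidal part is a remainder.} Apply $\mathbb P$ to \eqref{L2} and restrict to $|\xi|\le\eta\lambda$. This gives
$$\|\partial_tv\|\le2K\eta\lambda\|v\|+C\ell\beta .$$
By the choice of $\kappa$, we have $v(t)=\int\kappa(\lambda s)\chi(s/\sigma)\partial_tv(t-s)\,ds$ up to a negligible error. In view of \eqref{eta},
$$\|v(t)\|\le\frac12\sup_{|t'-t|\le\sigma}\|v(t')\|+C\ell\lambda^{-1}\beta(t)\qquad(2\sigma\le t\le T-2\sigma).$$
We iterate this $\log_2\lambda$ times, noting that $(2+\log_2\lambda)\sigma\le\sigma'$. It follows that $\|v\|\lesssim\ell\lambda^{-1}\beta$ on $[\sigma',T-\sigma']$. So $v$ is of type $\mathsf r$, and $\mathsf m=c\rho g+qu+\mathsf r$.

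\emph{The energy identity.} Apply $\mathbb Q$ to \eqref{L2}. Since $\mathbb Q\div\mathsf r=\nabla\Delta^{-1}\div\div\mathsf r$, we find that
\begin{equation}\label{L3}
\partial_tg+\nabla\mathsf b+\mathbb Q(\omega\times g)=O(c^{-1}\ell\beta),\qquad\mathsf b=cbq+u\cdot g+\mathsf r .
\end{equation}
Pair \eqref{L1} with $\mathsf b$, pair \eqref{L3} with $\mathsf m$, and add. The terms $\langle\div\mathsf m,\mathsf b\rangle$ and $\langle\nabla\mathsf b,\mathsf m\rangle$ cancel. The right-hand sides contribute $O(\ell\beta^2)$, because $\mathsf m$ and $\mathsf b$ are $O(c\beta)$. Since $\omega\times g$ is orthogonal to $g$,
$$\langle\mathbb Q(\omega\times g),\mathsf m\rangle=\langle\mathbb Q(\omega\times g),P(hu)\rangle=O(\beta^2).$$
The pairings of $\partial_tq$ and $\partial_tg$ with $\mathsf r$ are also $O(\ell\beta^2)$. What remains is
$$\langle\partial_tq,cbq+u\cdot g\rangle+\langle\partial_tg,c\rho g+qu\rangle=O(\ell\beta^2).$$
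Therefore the energy
$$E=\frac12\int\Big(bq^2+\rho|g|^2+\frac2c\,q\,u\cdot g\Big)dx,$$
which is comparable to $\|\Pi PU\|^2$, satisfies
$$c\,\frac{dE}{dt}\lesssim\ell\beta^2+\int|\partial_tU|\,(q^2+|g|^2)\,dx .$$
We have $|\partial_tU|\lesssim1+|\nabla U|$. By \eqref{ell2}, Bernstein's inequality and $L\le\lambda^2$,
$$\int|\nabla U|(q^2+|g|^2)\,dx\le\|\nabla U\|_\ell\,\|(q,g)\|_{2\ell/(\ell-1)}^2\lesssim\ell L^{2/\ell}\lambda^{3/\ell}\beta^2\lesssim\ell\beta^2 .$$
Hence
$$\frac{dE}{dt}\lesssim\frac{\ell\beta^2}c=\frac1{2\Lambda}\frac{d\beta^2}{dt}.$$
We integrate from $t=\frac12$ and use \eqref{Pf}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:core}}

By Lemma \ref{lem:ell} and \eqref{low}, it remains to improve the first bound of \eqref{boot} for $\lambda\ge c^{3/8}$ and $t\in[1,T]$. Let $t'=t-\sigma'$.

By \eqref{Pf} and \eqref{nr1}, $\|\Delta_\lambda P\mathcal R_1\|\lesssim c^{-1}\lambda\beta$ and $\|\Delta_\lambda P\mathcal R_2\|\lesssim c^{-1}\lambda^2\beta$. Thus \eqref{Yid} and Lemma \ref{lem:en} give
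$$\|P\Delta_\lambda Y(t')\|\lesssim\lambda^2\|\Pi PU(t')\|+c^{-1}\lambda^2\beta\lesssim(\Lambda^{-1/2}+c^{-1})X\lambda^{-\alpha}.$$

We now remove $P$. Let $y=\Pi\Delta_\lambda Y$, and let $F$ be the right-hand side of \eqref{s2}. By Duhamel's formula,
$$y(t'-s)=e^{sc\A}y(t')+O(|s|F)\qquad(|s|\le\sigma).$$
On the range of $\Pi\Delta_\lambda$, the symbol of $c\A$ has eigenvalues $\pm ic|\xi|$, with $\varphi(\pm c|\xi|/\lambda)=1$. The spatial cutoff in $P$ acts as the identity there. Integrating against the time kernel of $P$, we obtain $\|(y-Py)(t')\|\lesssim F/\lambda$. By \eqref{s2}, the same bound holds for $(1-\Pi)\Delta_\lambda Y(t')$.

Finally, we pass from $t'$ to $t$ with \eqref{s3}. Altogether,
$$\|\Delta_\lambda Y(t)\|\lesssim X\lambda^{-\alpha(t)}\Big(\Lambda^{-1/2}+c^{-1}+\lambda^{\frac35+\frac8{21}-\frac{99}{100}}\Big).$$
The last exponent is negative. Choosing first $\Lambda$ and then $c_0$ large, we recover \eqref{boot} with a factor $\frac12$.\qed

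\section{Removal of the initial sound pulse}\label{sec:pulse}

We return to the solution $U$ of \eqref{sym}. For $a,a'>0$, the change of variables
\begin{equation}\label{scaling}
U(t,x)\mapsto aU(aa't,a'x),\qquad c\mapsto ac,
\end{equation}
preserves the system. We may therefore assume, for the rest of the paper, that the data are supported in the unit ball and that $\|(h_0,u_0)\|_{H^8}\le\varepsilon_0$, where $\varepsilon_0$ is a small constant depending only on $p$.

\begin{lem}\label{lem:cut}
For $c$ large, $T_c>7$ and $\|U\|_\infty+\|\A U\|_\infty\le\frac17$ on $[0,7]$. Moreover, for $6\le t<\min\{T_c,c\}$, there is a smooth solution $(\tilde U,f)$ of \eqref{forced}, compactly supported in space and with positive density, such that
\begin{gather}
\curl\tilde u=\omega,\qquad\|\tilde U\|_q\lesssim1+\|U\|_q\quad(q=2,\infty),\qquad\|\A U\|_\infty\lesssim\|\A\tilde U\|_\infty+c^{-1},\label{c1}\\
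\|\partial_t^j(c\nabla)^kf\|\lesssim1\qquad(j+k\le4),\label{c2}\\
\|\partial_{t,x}^\gamma\tilde U\|+\|\partial_{t,x}^\gamma\tilde U\|_\infty\lesssim1\qquad(|\gamma|\le3,\ 6\le t\le7).\label{c3}
\end{gather}
\end{lem}

\begin{proof}
We use the fast time $s=ct$ and write $\partial=(\partial_s,\nabla)$, so that $c\partial=(\partial_t,c\nabla)$. The solution vanishes for $|x|\ge s+1$ and satisfies
$$\mathcal LU=c^{-1}\mathsf F_i(U)\partial_iU,\qquad\mathcal L=\partial_s+\A,$$
where $\mathsf F_i(U)\partial_i=-u\cdot\nabla-c(\B-I)\A$. The matrices $\mathsf F_i$ vanish at $0$ and are smooth on bounded sets, uniformly for large $c$.

Let $Z$ be any of the derivatives $\partial$, the scaling $\Gamma=s\partial_s+x\cdot\nabla$, or the rotations
$$\Theta_iW=(e_i\times x)\cdot\nabla W-(0,e_i\times W').$$
These operators commute with $\mathcal L$, except that $[\mathcal L,\Gamma]=\mathcal L$. They also preserve the local condition $\curl W'=0$. Set $e=\sum_{|I|\le5}|Z^IU|$. Wherever $e\lesssim1$, Leibniz's rule gives
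\begin{equation}\label{comm}
\big|(\mathcal L-c^{-1}\mathsf F_i(U)\partial_i)Z^IU\big|\lesssim c^{-1}e\sum_{|I'|\le8}|Z^{I'}U|\qquad(|I|\le8).
\end{equation}

\emph{Energy estimates.} Let $\mathcal E=\sum_{|I|\le8}\int Z^IU\cdot\B^{-1}Z^IU\,dx$. By \eqref{comm} and Sobolev's inequality, $d\mathcal E/ds\lesssim c^{-1}\mathcal E^{3/2}$ while $\mathcal E\le1$. Hence $T_c>7$ and $\mathcal E\lesssim\varepsilon_0^2$ for $s\le7c$. This proves the first assertion. It also shows that $\omega$ is supported in $|x|\le2$ for $s\le7c$, since the vanishing of $\omega$ is preserved along trajectories.

For $6c\le s<\min\{cT_c,c^2\}$, we restrict the integral defining $\mathcal E$ to
$$\mathcal D_s=\{|x|\ge\varrho(s)\},\qquad\varrho(s)=s-3c+\log\frac s{6c}\in\Big[\frac s2,\,s-2c\Big).$$
Sobolev's inequality on spheres and an integration along rays give $|x|e\lesssim\mathcal E^{1/2}$ on $\mathcal D_s$. While $\mathcal E\le1$, the characteristic speeds on the boundary are thus at most
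$$\sqrt{p'(\rho)}+\frac{|u|}c\le1+\frac C{cs}\le\varrho'(s).$$
So the boundary flux has the favorable sign, and $d\mathcal E/ds\lesssim(cs)^{-1}\mathcal E^{3/2}$. We conclude that
\begin{equation}\label{ext}
\|e\|_{L^2(\mathcal D_s)}+s\|e\|_{L^\infty(\mathcal D_s)}\lesssim1 .
\end{equation}
No trajectory enters $\mathcal D_s$, so $\omega=0$ there.

\emph{Slow variation behind the pulse.} We follow the idea of Klainerman and Sideris \cite{KS}. Let $\nu=x/|x|$ and $|W|_1=|W|+|\Gamma W|+\sum_i|\Theta_iW|$. Let $\A(\nu)$ be the symmetric matrix $W\mapsto(\nu\cdot W',W_0\nu)$. Its eigenvalues are $\pm1$ and $0$, and its kernel consists of the tangential velocities. From $s\partial_s=\Gamma-|x|\partial_\nu$, we get the pointwise bound
$$\big|(s\A(\nu)-|x|)\partial_\nu W\big|\lesssim s|\mathcal LW|+\Big(1+\frac s{|x|}\Big)|W|_1 .$$
In the shell $\mathcal Z_s=\{c\le s-|x|\le2c\}\subset\mathcal D_s$, all eigenvalues of $s\A(\nu)-|x|$ have modulus at least $c$. Hence
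\begin{equation}\label{w1}
|c\partial W|\lesssim|W|_1+s|\mathcal LW|\qquad\text{in }\mathcal Z_s .
\end{equation}
When $6c\le s\le7c$ and $|x|\le s-c$, this is still true of the eigenvalues $\pm s-|x|$. The tangential part of $\partial_\nu W'$ is bounded by $|\curl W'|+C|W|_1/|x|$. In that region we therefore have
\begin{equation}\label{w2}
|c\partial_sW|\lesssim|W|_1+c|\mathcal LW|+|x||\curl W'| .
\end{equation}

Let $e_n$ be the sum of $|(c\partial)^\gamma Z^IU|$ over $|\gamma|=n$ and $|I|\le5-n$. Suppose that $e_0,\dots,e_n\lesssim e$ in $\mathcal Z_s$, with $n\le4$. Apply \eqref{w1} to $W=(c\partial)^\gamma Z^IU$, with $|\gamma|=n$ and $|I|\le4-n$. This gives
$$e_{n+1}\lesssim e+c^{-2}s\,e\,(e+e_{n+1}).$$
By \eqref{ext}, the last term can be absorbed. By induction,
\begin{equation}\label{w3}
|(c\partial)^\gamma U|\lesssim e\qquad\text{in }\mathcal Z_s,\text{ for }|\gamma|\le5 .
\end{equation}
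Similarly, apply \eqref{w2} to $W=(c\partial_s)^jZ^IU$, with $j+|I|\le4$. Since $\curl W'$ is supported in $|x|\le2$, the right-hand side is bounded by the terms $|(c\partial_s)^{j'}Z^{I'}U|$ with $j'\le j$ and $|I'|\le|I|+1$. By induction on $j$,
\begin{equation}\label{w4}
|\partial_t^jZ^IU|\lesssim e\qquad\text{for }j+|I|\le5,\quad6c\le s\le7c,\quad|x|\le s-c .
\end{equation}

\emph{The cutoff.} On $\mathcal D_s$, write $u=\nabla\phi$ with $\phi=0$ for $|x|\ge s+1$. Integration along rays shows that $c^{-1}\phi$ is bounded in $L^2\cap L^\infty(\mathcal D_s)$. By Bernoulli's law, $\partial_s\phi$ is a function of $U$ which vanishes at $0$ and is smooth uniformly in $c$. Thus \eqref{ext} and \eqref{w3} show that $(c\partial)^\gamma(U,c^{-1}\phi)$ is bounded in $L^2\cap L^\infty(\mathcal Z_s)$ for $|\gamma|\le5$.

Let $\zeta=\zeta_0((s-|x|)/c)$, where $\zeta_0$ is smooth, nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
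$$\tilde U=(\zeta h,\ \zeta u+\phi\nabla\zeta),$$
and define $f$ by \eqref{forced}. We have $\tilde U=U$ in the ball enclosed by $\mathcal Z_s$, and $\tilde U=0$ beyond $\mathcal Z_s$. So $f$ is supported in $\mathcal Z_s$. There $\tilde u=\nabla(\zeta\phi)$, which gives $\curl\tilde u=\omega$ and $\curl f'=0$ everywhere.

All derivatives $(c\partial)^\gamma\zeta$ are bounded. Hence \eqref{c2} follows from the bounds in $\mathcal Z_s$, and \eqref{c3} follows from those bounds and \eqref{w4}. The last inequality in \eqref{c1} holds because $U=\tilde U$ outside $\mathcal D_s$, while $|\A U|\lesssim s^{-1}$ in $\mathcal D_s$.
\end{proof}

\section{Closing the bootstrap and proofs of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:close}

We keep the normalization of Section \ref{sec:pulse}.

\subsection{Smallness of the compression}

\begin{prop}\label{prop:cont}
For every $K\ge1$ there are $\delta\in(0,1)$ and $c_0,C>0$ with the following property. Let $c\ge c_0$, $7\le T<T_c$ and $1\le M\le R$ satisfy
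\begin{equation}\label{cond}
TMR\le\delta c,\qquad R^3\le cM^4,\qquad R^7\le c^3M^4 .
\end{equation}
If $\frac12\le\rho\le2$, $\|u\|_\infty\le KM$ and $\|\omega\|_\infty\le KR$ on $[0,T]$, then $\|\A U\|_\infty\le CMR/c$ on $[7,T]$.
\end{prop}

\begin{proof}
By \eqref{energy}, $\|U\|\lesssim1$. The support of $\omega$ is transported by the flow and carries a bounded mass, so its measure is bounded. Hence $\|\omega\|\lesssim R$. With $(\tilde U,f)$ from Lemma \ref{lem:cut}, set
$$U^*(t,x)=\frac1M\tilde U\Big(6+\frac tR,\frac{Mx}R\Big),\qquad f^*(t,x)=\frac1{MR}f\Big(6+\frac tR,\frac{Mx}R\Big),\qquad c^*=\frac cM .$$
This solves \eqref{forced} with speed of sound $c^*\ge c^{1/2}$, on a time interval of length $R(T-6)\in[1,\delta c^*]$.

The dilation multiplies $L^2$ norms by $(R/M)^{3/2}$. The last two conditions in \eqref{cond} say exactly that
$$M^{-1}(R/M)^{3/2}\le(c^*)^{1/2},\qquad(R/M)^{3/2}\le(c^*)^{9/14}.$$
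The new derivatives $\partial_t$, $\nabla$ and $c^*\nabla$ correspond to $R^{-1}\partial_t$, $MR^{-1}\nabla$ and $R^{-1}c\nabla$ in the old variables. Thus \eqref{c1}--\eqref{c3} imply \eqref{Ha}--\eqref{Hc}, with a constant depending only on $K$ and $p$. Proposition \ref{prop:core} gives $\|\A U^*\|_\infty\lesssim1/c^*$, that is, $\|\A\tilde U\|_\infty\lesssim MR/c$. We conclude by \eqref{c1}.
\end{proof}

Let $T^*$ be the supremum of the times $T<T_c$ such that
\begin{equation}\label{outer}
\tfrac12\le\rho\le2\quad\text{and}\quad\|\A U\|_\infty\le1\qquad\text{on }[0,T].
\end{equation}
By Lemma \ref{lem:cut}, $T^*>7$. On $[0,T^*)$, we have $\|U\|\lesssim1$ by \eqref{energy}. Hence $\|h\|_\infty\lesssim1$ and $\rho=1+O(c^{-1})$. It follows that
\begin{equation}\label{alt}
\sup_{[0,T^*)}\|\omega\|_\infty<\infty\quad\text{and}\quad\sup_{[7,T^*)}\|\A U\|_\infty\le\tfrac12\qquad\Longrightarrow\qquad T^*=\infty .
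\end{equation}
Indeed, continuity excludes $T^*<T_c$, and Lemma \ref{lem:bkm} then applies.

\subsection{Proof of Theorem \ref{thm:1}}

The initial vorticity is Lipschitz and vanishes on the axis. By \eqref{transport} and \eqref{outer}, $|\omega|\lesssim r$ on $[0,T^*)$. Lemma \ref{lem:vel} gives $|u|\lesssim(1+r)^{1/4}$. Integrating along trajectories, we see that $\omega(t)$ is supported in $\{r\lesssim(1+t)^{4/3}\}$. A second application of Lemma \ref{lem:vel} yields
\begin{equation}\label{growth}
\|\omega(t)\|_\infty\lesssim(1+t)^{4/3},\qquad\|u(t)\|_\infty\lesssim(1+t)^{1/3}\qquad(0\le t<T^*).
\end{equation}

We apply Proposition \ref{prop:cont} with $M=T^{1/3}$, $R=T^{4/3}$ and the constant $K$ provided by \eqref{growth}. The conditions \eqref{cond} become
$$T^{8/3}\le\delta c,\qquad T^{8/3}\le c,\qquad T^8\le c^3 .$$
Thus, for every $T\in[7,T^*)$ with $T\le(\delta c)^{3/8}$,
\begin{equation}\label{final}
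\|\A U(T)\|_\infty\le Cc^{-1}T^{5/3}\le Cc^{-3/8}\le\tfrac12 .
\end{equation}
If $T^*\le(\delta c)^{3/8}$, this contradicts \eqref{alt}. Hence $T_c\ge T^*>(\delta c)^{3/8}$. The bounds in the theorem follow from \eqref{outer}, \eqref{growth} and \eqref{final}, after undoing \eqref{scaling}.\qed

\subsection{Proof of Theorem \ref{thm:2}}

Let $R=1+\sup_{t<T_c}\|\omega(t)\|_\infty$ and $M=R^{3/5}$. Suppose that $T_cR^{8/5}\le\delta'c$, where $\delta'$ is small. By Lemma \ref{lem:vel}, $\|u\|_\infty\lesssim M$ on $[0,T^*)$. This fixes the constants $K$, $\delta$ and $C$ in Proposition \ref{prop:cont}.

Take $\delta'\le\min\{\delta,1/(2C)\}$. Since $T_c>7$, we have $R\le c^{5/8}$. Therefore
$$R^3M^{-4}=R^{3/5}\le c,\qquad R^7M^{-4}=R^{23/5}\le c^3,$$
and \eqref{cond} holds for every $T\in[7,T^*)$. It follows that $\|\A U\|_\infty\le CR^{8/5}/c\le\frac12$ on $[7,T^*)$. By \eqref{alt}, $T_c=\infty$, which is a contradiction.\qed

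\end{document}
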